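\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\la{\lambda}
\def\cO{{\mathcal O}}

\begin{document}

\title{A short proof of the pointwise bounds at isolated singularities
for nonlocal semilinear elliptic systems of inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ghergu and Taliaferro on the
growth at the origin of integrable solutions of
\[
\left\{
\begin{aligned}
0\le f(x)&\le M\Big(|x|^{-a}+\int_{|y|<1}\frac{g(y)\,dy}{|x-y|^{a}}\Big)^\la\\
0\le g(x)&\le M\Big(|x|^{-b}+\int_{|y|<1}\frac{f(y)\,dy}{|x-y|^{b}}\Big)^\sigma
\end{aligned}
\right.\qquad\mbox{for }0<|x|<1,
\]
where $a,b\in(0,n)$ and $\la,\sigma\ge0$. The two iterations in the
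original proof are replaced by one pointwise absorption argument. All of
their upper bounds for the associated nonlocal elliptic system follow. A
separate short argument extends these bounds to the critical curve, which
they left open.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the singularity at the origin of positive solutions
$u,v\in C^2(\R^n\setminus\{0\})\cap L^1(\R^n)$ of
\begin{equation}\label{pde}
\left\{
\begin{aligned}
0\le-\Delta u&\le\big(|x|^{-\alpha}*v\big)^\la\\
0\le-\Delta v&\le\big(|x|^{-\beta}*u\big)^\sigma
\end{aligned}
\right.\qquad\mbox{in }B_2(0)\setminus\{0\}\subset\R^n,\ n\ge3,
\end{equation}
with $\alpha,\beta\in(0,n)$ and $\la,\sigma\ge0$. Ghergu and Taliaferro
\cite{GT2015} posed the following question.
\medskip

\noindent{\bf Question 1}. When is the growth of $u$ and $v$ at the origin
limited by a rate that depends only on the parameters, and what is the best
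such rate?
\medskip

They answered it for all parameters off one critical curve. Their upper
bounds rest on a theorem about integral inequalities. Write $B=B_1(0)$ and,
for $0<t<n$, a positive measure $\mu$ on $B$ and a function $h\ge0$ on $B$,
set
\[
K_t\mu(x)=\int_B\frac{d\mu(y)}{|x-y|^t},\qquad
K_th(x)=\int_B\frac{h(y)\,dy}{|x-y|^t}.
\]
If $\alpha,\beta>2$, then $f=-\Delta u$ and $g=-\Delta v$ belong to $L^1(B)$
and satisfy, for some constant $M>0$,
\begin{equation}\label{sys}
\left\{
\begin{aligned}
0\le f(x)&\le M\big(|x|^{-a}+K_ag(x)\big)^\la\\
0\le g(x)&\le M\big(|x|^{-b}+K_bf(x)\big)^\sigma
\end{aligned}
\right.\qquad\mbox{for }0<|x|<1,
\end{equation}
with $a=\alpha-2$ and $b=\beta-2$. The central result of \cite{GT2015} is
Theorem 6.1 there, which bounds every $L^1(B)$ solution of \eqref{sys}. (We
use the numbering of the arXiv version.) Our purpose is to give a simpler
proof of that theorem, under the same hypotheses and with the same
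conclusions.

The proof in \cite{GT2015}, which is the only one we know of, has two stages.
First the system is rescaled around a sequence of points tending to $0$, and
an $L^p$--$L^q$ bootstrap on shrinking balls gives $f=\cO(|x|^{-\gamma})$ for
some large $\gamma$. Then a second iteration, driven by an $L^\infty$ estimate
for potentials of Havin--Maz'ya type, lowers $\gamma$ to its optimal value.
Related iterations are used for the local Lane--Emden inequalities in
\cite{GTV2014} and for Choquard--Pekar inequalities in \cite{GT2016a}; see
\cite{GT2016b} for a general account of the subject.

We work instead with the single function
\begin{equation}\label{W}
W(x)=\big(|x|^{-b}+K_bf(x)\big)^{1/b}.
\end{equation}
However irregular $f$ may be, Riesz potentials act on powers of $W$ as they do
on powers of $1/|x|$: they lower the exponent (Lemma \ref{key}). Going once
around the system therefore bounds $W^b$ by an explicit power of $|x|$ plus a
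{\it smaller} power of $W$, and the latter is absorbed pointwise. This gives
the optimal exponent at once. No rescaling, iteration or $L^p$ theory of Riesz
potentials is needed.

Both of our lemmas have precedents. Inequalities of the form
$G[(G\mu)^p]\le C(G\mu)^s$ for Green operators are a known tool for
Lane--Emden problems with measure data; see Kalton and Verbitsky \cite{KV1999}
for $s=1$, and Bidaut-V\'eron and Yarur \cite{BY2002}, Gkikas and Nguyen
\cite{GN2016}, and Bhakta and Nguyen \cite{BN2018}. Lemma \ref{key} is a
version for two Riesz kernels of different orders. We prove it by combining a
standard estimate for averages of potentials (compare \cite[Lemma
3.1]{CV2014}) with the splitting argument of Hedberg \cite{H1972}. Lemma
\ref{hed} is a local form of Hedberg's inequality, and its consequence
\eqref{hed2} is \cite[Lemma 3.4]{GT2015}. We prove both lemmas in full. Our
contribution is the absorption argument of Section \ref{sec-main}, which shows
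that they suffice.

\section{Statement of the main results}

Except in Theorem \ref{critical}, the parameters will satisfy
\begin{equation}\label{sub}
a,b\in(0,n),\qquad \la,\sigma\ge0,\qquad
\sigma b<n,\qquad \la(a+\sigma b-n)<n.
\end{equation}
Constants denoted by $C$ may depend on the parameters and on the solution, but
not on $x$.

\subsection{Results for system \eqref{pde}}

The upper bounds of \cite{GT2015} for \eqref{pde} can be collected in one
statement.

\begin{theorem}\label{thm-pde}
Let $\alpha,\beta\in(0,n)$, and suppose \eqref{sub} holds with some
$a\ge\alpha-2$ and $b\ge\beta-2$. Then all positive solutions
$u,v\in C^2(\R^n\setminus\{0\})\cap L^1(\R^n)$ of \eqref{pde} satisfy, as
$x\to0$,
\begin{equation}\label{uv}
u(x)=\cO\big(|x|^{2-n}\big)+o\Big(|x|^{-\frac{\la a(n-2)}{n}}\Big),\qquad
v(x)=\cO\big(|x|^{2-n}\big)+o\Big(|x|^{-\frac{\la a(\sigma b-2)}{n}}\Big).
\end{equation}
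\end{theorem}

When $\alpha,\beta>2$, take $a=\alpha-2$ and $b=\beta-2$. If $\la a\le n$,
both $o$ terms can be dropped, which is \cite[Theorem 2.3]{GT2015}. If
$\la a>n$, the $o$ term dominates for $u$, and it dominates for $v$ exactly
when $\la a(\sigma b-2)>n(n-2)$. This gives \cite[Theorems 2.4 and
2.5]{GT2015}.

When $\beta\le2$, take $b$ so small that $\sigma b\le2$. Take $a=\alpha-2$ if
$\alpha>2$, and otherwise take $a\in(0,n-2)$ with $\la a\le n$. Then
\eqref{sub} holds and \eqref{uv} becomes \cite[Theorem 2.1]{GT2015}, so this
case needs no separate proof.

\subsection{Results for system \eqref{sys}}

Our main result is the next theorem. It is \cite[Theorem 6.1]{GT2015}, written
with $a=\alpha-2$, $b=\beta-2$ and $t=s-2$; in these variables \eqref{sub} is
exactly the hypothesis made there.

\begin{theorem}\label{main}
Suppose \eqref{sub} holds, and let $f,g\in L^1(B)$ satisfy \eqref{sys}. Then,
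as $x\to0$,
\begin{align}
f(x)&=\cO\big(|x|^{-\la a}\big),\label{f}\\
g(x)&=\cO\big(|x|^{-\sigma b}\big)
 +o\Big(|x|^{-\frac{\la a\sigma b}{n}}\Big),\label{g}\\
K_ag(x)&=\cO\big(|x|^{-a}\big),\label{Kag}
\end{align}
and, for every $t\in(0,n)$,
\begin{align}
K_tf(x)&=\cO\big(|x|^{-t}\big)+o\Big(|x|^{-\frac{\la at}{n}}\Big),\label{Kf}\\
K_tg(x)&=\cO\big(|x|^{-t}\big)
 +o\Big(|x|^{-\frac{\la a(\sigma b+t-n)}{n}}\Big).\label{Kg}
\end{align}
\end{theorem}

\begin{rmk}
Theorems 2.9 and 2.10 of \cite{GT2015} are the cases $\la a\le n$ and
$\la a>n$ of \eqref{f} and \eqref{g}. (When $\sigma=0$, the $o(1)$ in the
second of them should read $\cO(1)$, as the solution $f=0$, $g=M$ shows.) The
examples showing that the bounds are optimal, and that none exist when
$\la a>n$ and $\la(a+\sigma b-n)>n$, are in \cite[Theorems 2.2, 2.6, 2.7, 2.11
and 2.12]{GT2015}. We neither use nor reprove them.
\end{rmk}

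\subsection{The critical curve}

Our last result treats the curve called $E$ in \cite{GT2015}, on which
Question 1 was left open. It is an addition, and the proofs of Theorems
\ref{thm-pde} and \ref{main} do not depend on it.

\begin{theorem}\label{critical}
Replace the last two conditions in \eqref{sub} by
\[
\la a\ge n\qquad\mbox{and}\qquad\la(a+\sigma b-n)=n.
\]
Then Theorem \ref{thm-pde} remains true, and Theorem \ref{main} remains true
for solutions that are locally bounded in $B\setminus\{0\}$.
\end{theorem}

Section \ref{sec-prelim} contains the two lemmas. We prove Theorem \ref{main}
in Section \ref{sec-main}, Theorem \ref{thm-pde} in Section \ref{sec-pde}, and
Theorem \ref{critical} in Section \ref{sec-crit}.

\section{Preliminary results}\label{sec-prelim}

\subsection{Nonlinear Riesz potentials}

\begin{lemma}\label{key}
Let $b\in(0,n)$, let $\mu$ be a positive Borel measure on $B$ with
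$0<\mu(B)<\infty$, and put $W=(K_b\mu)^{1/b}$. If
\[
0\le s<n,\qquad 0<t<n,\qquad \kappa>0,\qquad \kappa\ge s+t-n,
\]
then
\[
K_t(W^s)\le CW^\kappa\quad\mbox{in }B,
\]
where $C$ depends only on $n,b,s,t,\kappa$ and $\mu(B)$.
\end{lemma}

\begin{proof}
In $B$ we have $W\ge\frac12\mu(B)^{1/b}$, so each power of $W$ is at most a
constant times any larger power. We may therefore raise $s$ slightly above
$n-t$, if necessary, and then lower $\kappa$, so that $\kappa=s+t-n>0$.

Let $p=\max\{s,b\}<n$. For all $x,z\in\R^n$ and $r>0$,
\[
\frac1{|B_r|}\int_{B_r(x)}\frac{dy}{|y-z|^p}\le\frac{C}{\max\{r,|x-z|\}^p}.
\]
Indeed, if $|x-z|\ge2r$ then $|y-z|\ge|x-z|/2$ on $B_r(x)$, and otherwise
$B_r(x)\subset B_{3r}(z)$. By H\"older's inequality, followed by Minkowski's
integral inequality in $L^{p/b}$,
\begin{align*}
\bigg(\frac1{|B_r|}\int_{B_r(x)}W^s\,dy\bigg)^{b/s}
&\le\bigg(\frac1{|B_r|}\int_{B_r(x)}(K_b\mu)^{p/b}\,dy\bigg)^{b/p}\\
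&\le C\int_B\frac{d\mu(z)}{\max\{r,|x-z|\}^b}
\le C\min\{1/r,W(x)\}^b.
\end{align*}
Since $|x-y|^{-t}=t\int_{|x-y|}^\infty r^{-t-1}\,dr$, it follows that
\begin{align*}
K_t(W^s)(x)&\le t\int_0^\infty\bigg(\int_{B_r(x)}W^s\,dy\bigg)\frac{dr}{r^{t+1}}\\
&\le C\int_0^\infty\min\{1/r,W(x)\}^s\,r^{n-t-1}\,dr=CW(x)^{s+t-n}.
\end{align*}
The last integral is computed by splitting it at $r=1/W(x)$ and using
$0<n-t<s$. If $W(x)=\infty$ there is nothing to prove.
\end{proof}

\subsection{A local Hedberg estimate}

\begin{lemma}\label{hed}
Let $0\le h\in L^1(B)$, $0<t<n$, $x\in B$ and $r>0$. Suppose $h\le L$ on
$B\cap B_r(x)$, and let $m$ be the integral of $h$ over this set. Then
\begin{equation}\label{hed1}
K_th(x)\le r^{-t}\|h\|_{L^1(B)}+C(n,t)\,m^{1-t/n}L^{t/n}.
\end{equation}
In particular, if $h(x)=\cO(|x|^{-\gamma})$ as $x\to0$ for some $\gamma\ge0$,
then
\begin{equation}\label{hed2}
K_th(x)=\cO\big(|x|^{-t}\big)+o\big(|x|^{-\gamma t/n}\big)
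\quad\mbox{as }x\to0.
\end{equation}
\end{lemma}

\begin{proof}
The points outside $B_r(x)$ contribute at most the first term of \eqref{hed1}.
We may assume $m>0$. Splitting the remaining integral at $|y-x|=\rho$ bounds it
by $CL\rho^{n-t}+m\rho^{-t}$, and we take $\rho^n=m/L$. For \eqref{hed2} choose
$r=|x|/2$. Then we can take $L=C|x|^{-\gamma}$, and $m\to0$ as $x\to0$ because
$h$ is integrable.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

Define $W$ by \eqref{W}. This is the function of Lemma \ref{key} for the
measure $\mu=\delta_0+f\,dy$, and the second inequality in \eqref{sys} says
that
\begin{equation}\label{gW}
g\le MW^{\sigma b}.
\end{equation}
Put $q=\max\{1,\la a/n\}$.
\medskip

\noindent{\bf Step 1:} Elimination of $g$.

Let $c=a+\sigma b-n$ if this number is positive, and otherwise let $c>0$ be
small. By \eqref{sub} we then have
\begin{equation}\label{c}
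c\le a,\qquad\la c<n,\qquad\mbox{and hence}\qquad cq\le a.
\end{equation}
By \eqref{gW} and Lemma \ref{key},
\begin{equation}\label{KaW}
K_ag\le CW^c.
\end{equation}
The first inequality in \eqref{sys} now gives
$f\le C_1|x|^{-\la a}+C_1W^{\la c}$ for some constant $C_1$, and so
\begin{equation}\label{split}
f\le h+C_1W^{\la c},\qquad\mbox{where }h=\min\{f,\,C_1|x|^{-\la a}\}\in L^1(B).
\end{equation}

\noindent{\bf Step 2:} Absorption, and proof of \eqref{f} and \eqref{Kag}.

We apply $K_b$ to \eqref{split}. By \eqref{hed1} with $r=|x|/2$, we have
$K_bh\le C|x|^{-qb}$ in $B\setminus\{0\}$. Because $\la c<n$, we can choose
$\kappa\in(0,b)$ with $\kappa\ge\la c+b-n$, and Lemma \ref{key} gives
$K_b(W^{\la c})\le CW^\kappa$. Therefore
\[
W^b=|x|^{-b}+K_bf\le C|x|^{-qb}+CW^\kappa\quad\mbox{in }B\setminus\{0\}.
\]
Since $\kappa<b$, we have $CW^\kappa\le\frac12W^b+C'$ by Young's inequality.
Hence
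\begin{equation}\label{Wq}
W(x)\le C|x|^{-q}
\end{equation}
at every point of $B\setminus\{0\}$ where $W$ is finite. These points are
dense, because $W^b\in L^1(B)$, and $W$ is lower semicontinuous by Fatou's
lemma. Thus \eqref{Wq} holds throughout $B\setminus\{0\}$.

By \eqref{KaW}, \eqref{Wq} and \eqref{c}, $K_ag\le C|x|^{-cq}\le C|x|^{-a}$.
This is \eqref{Kag}, and inserting it in \eqref{sys} gives \eqref{f}.
\medskip

\noindent{\bf Step 3:} Proof of \eqref{g}, \eqref{Kf} and \eqref{Kg}.

Estimate \eqref{Kf} follows from \eqref{f} and \eqref{hed2}. Its case $t=b$
gives
\begin{equation}\label{Wo}
W(x)=\cO\big(|x|^{-1}\big)+o\big(|x|^{-\la a/n}\big)\quad\mbox{as }x\to0,
\end{equation}
which together with \eqref{gW} proves \eqref{g}. Finally, \eqref{gW} and Lemma
\ref{key} give $K_tg\le CW^\kappa$ for every positive
$\kappa\ge\sigma b+t-n$. If $\sigma b+t-n>0$, take $\kappa=\sigma b+t-n$. Then
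$\kappa<t$, and \eqref{Wo} yields \eqref{Kg}. Otherwise take $\kappa=t/q$. Then
\eqref{Wo} yields $K_tg=\cO(|x|^{-t})$, and \eqref{Kg} holds again. \qed

\section{Proof of Theorem \ref{thm-pde}}\label{sec-pde}

The passage from \eqref{pde} to \eqref{sys} follows \cite{GT2015}. It uses the
theorem of Brezis and Lions \cite{BL1981}: if $n\ge3$ and
$w\in C^2(B_2(0)\setminus\{0\})$ is nonnegative and superharmonic, then
$-\Delta w\in L^1(B)$ and
\[
w=m|x|^{2-n}+c_nK_{n-2}(-\Delta w)+H\quad\mbox{in }B\setminus\{0\},
\]
where $m\ge0$ and $c_n>0$ are constants and $H$ is bounded and harmonic in $B$.
Thus $f=-\Delta u$ and $g=-\Delta v$ are in $L^1(B)$, and
\begin{equation}\label{BL}
u\le C\big(|x|^{2-n}+K_{n-2}f\big),\qquad
v\le C\big(|x|^{2-n}+K_{n-2}g\big)\quad\mbox{in }B\setminus\{0\}.
\end{equation}
Lemma \ref{key} with $\mu=\delta_z$, $s=n-2$, $t=\beta$ and $\kappa=b$ gives
\[
\int_B\frac{dy}{|x-y|^\beta|y-z|^{n-2}}\le\frac{C}{|x-z|^b}
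\quad\mbox{for }x,z\in B,
\]
with $C$ independent of $z$. So $K_\beta u\le C(|x|^{-b}+K_bf)$ by \eqref{BL}
and Fubini's theorem. The part of $|x|^{-\beta}*u$ that comes from $|y|\ge1$ is
bounded in $B$, because $u$ is bounded for $1\le|y|\le2$ and integrable. Hence
\[
|x|^{-\beta}*u\le C\big(|x|^{-b}+K_bf\big),\quad\mbox{and likewise}\quad
|x|^{-\alpha}*v\le C\big(|x|^{-a}+K_ag\big),
\]
in $B\setminus\{0\}$. Therefore $f$ and $g$ satisfy \eqref{sys}. Substituting
\eqref{Kf} and \eqref{Kg}, with $t=n-2$, into \eqref{BL} gives \eqref{uv}. \qed

\section{Proof of Theorem \ref{critical}}\label{sec-crit}

The functions $f$ and $g$ of Section \ref{sec-pde} are continuous away from the
origin, so it is enough to prove the assertion about Theorem \ref{main}. We use
a weighted supremum, in the spirit of the doubling method of \cite{PQS2007}.
For local systems at the Serrin exponent, doubling is used in a similar way in
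\cite{MZ2026}.

Let $F=f$ if $\la a>n$, and $F=f+g$ if $\la a=n$. In both cases
\begin{equation}\label{F}
F\le C\Big[|x|^{-\la a}+(K_aF)^{n/a}+(K_bF)^{n/b}\Big]
\quad\mbox{in }B\setminus\{0\}.
\end{equation}
Indeed, if $\la a=n$ then $\sigma b=n$, and we add the two inequalities in
\eqref{sys}. If $\la a>n$ then $\sigma b=n-a+n/\la<n$. So \eqref{gW} and Lemma
\ref{key} give $K_ag\le CW^{n/\la}$, whence $f\le C|x|^{-\la a}+CW^n$, which
implies \eqref{F}.

For $0<|x_0|<1/2$ put $R=|x_0|/2$, $D=B_R(x_0)$,
$d(x)=\mathrm{dist}(x,\partial D)$, and
\[
S=\sup_Dd^nF<\infty,\qquad m=\int_DF\,dy.
\]
If $x\in D$, then $F\le2^nS\,d(x)^{-n}$ on $B_{d(x)/2}(x)$. By \eqref{hed1}
with $r=d(x)/2$,
\[
d(x)^n\big(K_tF(x)\big)^{n/t}\le C+Cm^{(n-t)/t}S\quad\mbox{for }t=a,b,
\]
with $C$ independent of $x_0$. Multiplying \eqref{F} by $d^n$ and using
$\la a\ge n$, we obtain
\[
S\le CR^{n-\la a}+C\big(m^{(n-a)/a}+m^{(n-b)/b}\big)S.
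\]
Since $m\to0$ as $x_0\to0$, the last term can be absorbed when $|x_0|$ is
small. Thus $F(x_0)\le R^{-n}S\le C|x_0|^{-\la a}$, which gives \eqref{f}.

If $\la a>n$, Step 3 of Section \ref{sec-main} applies unchanged, since it uses
only \eqref{f} and $\sigma b<n$, and \eqref{Kag} is the case $t=a$ of
\eqref{Kg}. If $\la a=\sigma b=n$, we have shown that $f$ and $g$ are
$\cO(|x|^{-n})$. By \eqref{hed2}, $K_tf$ and $K_tg$ are then $\cO(|x|^{-t})$,
and \eqref{f}--\eqref{Kg} all hold. \qed

\end{document}
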